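\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Sharp $L^2$-influence inequalities on quantum Boolean cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dimension free KKL inequality for all partial traces of a quantum Boolean function. It contains the $L^1$-bound of Blecher, Gao and Xu and the recent $L^2$-bound of Jiao, Lin, Luo and Zhou. Together with a matching construction, it determines, up to absolute constants, which sequences bound the $L^2$-influences of a balanced quantum Boolean function. As a consequence, Talagrand's inequality for quantum $L^2$-influences is false, and its best constant on $n$ qubits has order $\sqrt{\log n}$. We also disprove the $L^2$-versions of the junta theorems of Friedgut and Bourgain, of the high order KKL theorem, and of the Benjamini--Kalai--Schramm theorem.
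\end{abstract}
\maketitle

\section{Introduction}
The theorem of Kahn, Kalai and Linial (KKL) \cite{KKL} says that every $f:\{-1,1\}^n\to\{-1,1\}$ has a variable of influence at least $c\,\Var[f]\log n/n$. Talagrand \cite{T} refined it to
\begin{equation}\label{tal}
\Var[f]\le C\sum_{j=1}^n\frac{\Inf_j[f]}{\log(e/\Inf_j[f])},
\end{equation}
and Klein, Levi, Safra, Shikhelman and Spinka \cite{KLSSS} proved a converse: up to constants, \eqref{tal} is the only lower bound that the influences obey. Closely related are the junta theorems of Friedgut \cite{F} and Bourgain \cite{B}, and the theorem of Benjamini, Kalai and Schramm (BKS) \cite{BKS} that $\sum_j\Inf_j[f]^2\to0$ forces noise sensitivity.

Following Montanaro and Osborne \cite{MO}, a \emph{quantum Boolean function} is an operator $A\in M_2(\C)^{\otimes n}$ with $A=A^*$ and $A^2=1$. It is \emph{balanced} if it has trace zero. Let $E_J$ be the conditional expectation that traces out the qubits in $J\subset[n]$, and let $d_jA=A-E_{\{j\}}A$. With norms taken for the normalized trace $\tau$, the $L^2$- and $L^1$-influences and the variance are
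\[
\Inf_j[A]=\|d_jA\|_2^2,\qquad \Inf^1_j[A]=\|d_jA\|_1,\qquad \Var[A]=\|A-\tau(A)\|_2^2 .
\]
Dropping the index $j$ means summing over it. The two influences agree for classical Boolean functions, but in the quantum case $\Inf_j[A]$ can be as small as $\Inf_j^1[A]^2$.

Rouz\'e, Wirth and Zhang \cite{RWZ} proved the theorems of KKL, Talagrand and Friedgut with $L^1$-influences. Blecher, Gao and Xu \cite{BGX} obtained the dimension free bound
\begin{equation}\label{bgx}
\max_j\Inf_j^1[A]\ge 2^{-C\,\Inf^1[A]/\Var[A]}\qquad(\|A\|\le1),
\end{equation}
found independently in \cite{JLLZ1}, as well as a high order KKL theorem and a BKS theorem for $L^1$-influences; see \cite{CL} for further refinements. They left open Talagrand's inequality and the KKL theorems for $L^2$-influences, and raised the question of a quantum Bourgain theorem \cite[Sections 3.3 and 7]{BGX}. Very recently Jiao, Lin, Luo and Zhou \cite{JLLZ2} settled the quantum KKL conjecture of \cite{MO}. They proved that every nonconstant quantum Boolean function satisfies
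\begin{equation}\label{jllz}
\max_j\Inf_j[A]\ge\exp\big(-2^{11}\,\Inf[A]/\Var[A]\big).
\end{equation}

Our first result strengthens both \eqref{bgx} and \eqref{jllz}. For a self-adjoint contraction $A$, put
\[
\Inf_j^\sharp[A]=\|d_jA\|_2^2+\|(1-A^2)\,d_jA\|_1+\|d_j(A^2)\|_1 .
\]
This equals $\Inf_j[A]$ when $A$ is Boolean, and it is always at most $7\,\Inf_j^1[A]$ (see Section 2).

\begin{thm}\label{main1}
There is an absolute constant $C$ such that, for every self-adjoint $A\in M_2(\C)^{\otimes n}$ with $\|A\|\le1$ and every $J\subsetneq[n]$,
\[
\Var[E_JA]\le C\,\frac{\sum_{j\notin J}\Inf^\sharp_j[A]}{1+\log^+\big(1/\max_{j\notin J}\Inf^\sharp_j[A]\big)} .
\]
\end{thm}

The case $J=\emptyset$ gives \eqref{jllz} up to the value of the constant. Applied to real and imaginary parts, it also gives \eqref{bgx}. The main point is that nothing is assumed about the qubits in $J$. This does not follow by applying \eqref{jllz} to $E_JA$, since $E_JA$ is not Boolean and \eqref{jllz} fails for general contractions.

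For $a\in[0,1]^n$ define
\[
\Phi(a)=\min_{J\subset[n]}\Big\{\sum_{j\in J}a_j+\frac{\sum_{j\notin J}a_j}{\log(e/\max_{j\notin J}a_j)}\Big\},
\]
where the fraction is $0$ if its numerator is. Our second result shows that $\Phi$ takes the place of Talagrand's sum, and that Theorem \ref{main1} is optimal for every influence profile of a balanced function.

\begin{thm}\label{main2}
There are absolute constants $C,C_0$ with the following properties.
\begin{itemize}
\item[(i)] Every quantum Boolean function $A$ satisfies
\[\Var[A]\le C\,\Phi(\Inf_1[A],\dots,\Inf_n[A]).\]
\item[(ii)] If $a\in(0,1]^n$ and $\Phi(a)\ge C_0$, then there is a balanced quantum Boolean function $A\in M_2(\C)^{\otimes n}$ with $\Inf_j[A]\le a_j$ for all $j$.
\end{itemize}
\end{thm}

Since $\Phi$ is monotone, (i) shows that $\Phi(a)\ge1/C$ is necessary for the conclusion of (ii). The characterization yields a negative and quantitatively exact answer to the question about Talagrand's inequality.

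\begin{thm}\label{main3}
Let $\kappa_n$ be the least constant $C$ for which \eqref{tal} holds for all quantum Boolean functions on $n\ge2$ qubits. Then $\kappa_n\approx\sqrt{\log n}$.
\end{thm}

The reason is that balanced quantum Boolean functions form a connected set. An address function can therefore depend smoothly on its address, and then each address qubit has very little $L^2$-influence.

Our last result concerns the other classical theorems. Write $W_{\ge k}[A]$ for the Fourier weight in degrees at least $k$, $\Inf_J[A]=\|(\prod_{j\in J}d_j)A\|_2^2$ for the high order influence, and $S_\rho[A]$ for the noise stability.

\begin{thm}\label{main4}
\begin{itemize}
\item[(i)] For every $n$ there is a quantum Boolean function $A$ on $n+1$ qubits with $\Inf[A]\le2$ and $W_{\ge k+1}[A]\le1/k!$ for all $k$, such that $\|A-B\|_2^2\ge1/3$ whenever $B$ acts on at most $n/2$ qubits.
\item[(ii)] For all $n\ge k\ge8$ there is a quantum Boolean function $A$ on $n+1$ qubits with $0<\max_{|J|=k}\Inf_J[A]\le2\binom nk^{-1}W_{\ge k}[A]$.
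\item[(iii)] There is a sequence of quantum Boolean functions $A_m$ such that $\sum_j\Inf_j[A_m]^p\to0$ for every $p>4/3$, while $\liminf_mS_\rho[A_m]>0$ for every $\rho\in(0,1)$.
\end{itemize}
\end{thm}

Part (i) rules out the junta theorems of Friedgut and Bourgain. Part (ii) rules out the $L^2$-version of the high order KKL bound $c\,(\log n/n)^kW_{\ge k}[A]$ of \cite{BGX}. Part (iii) rules out the $L^2$-version of the BKS theorem. A substitute for Friedgut's theorem does survive. Let $A$ be Boolean, $I=\Inf[A]>0$ and $\varepsilon>0$. By Theorem \ref{main1}, the set $J=\{j:\Inf_j[A]>e^{-CI/\varepsilon}\}$ satisfies
\[
|J|\le Ie^{CI/\varepsilon}\qquad\text{and}\qquad\Var[E_JA]\le\varepsilon .
\]
Thus, apart from weight $\varepsilon$, the nonconstant Fourier terms of $A$ all \emph{meet} a small set, although they need not be contained in one.

The proof of Theorem \ref{main1} shares its basic mechanism with \cite{JLLZ2}: a Boolean function anticommutes with its derivatives, while small influences make it almost commute with operators of low degree. The gradient bound of \cite{RWZ} is used there too. We need a commutator estimate with operator coefficients, and a decomposition over all degree scales that keeps every error proportional to the influence outside $J$.

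Section 2 collects the background. Theorem \ref{main1} is proved in Section 3, Theorems \ref{main2} and \ref{main3} in Section 4, and Theorem \ref{main4} in Section 5. Section 6 lists what remains open.

\section{Preliminaries}
The symbols $\lesssim$ and $\approx$ hide absolute constants, and logarithms are natural.

\subsection{Fourier expansion and influences}
Let $\sigma^0=1,\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices, and let $\sigma_j^a$ be $\sigma^a$ acting on qubit $j$. The operators $\sigma_s=\prod_j\sigma_j^{s_j}$, $s\in\{0,1,2,3\}^n$, are an orthonormal basis, and we write $A=\sum_s\widehat A_s\sigma_s$. The degree of $\sigma_s$ is the size $|s|$ of $\supp s=\{j:s_j\ne0\}$. We set
\[
W_{=k}[A]=\sum_{|s|=k}|\widehat A_s|^2,\qquad S_\rho[A]=\sum_{k\ge1}\rho^kW_{=k}[A].
\]
The map $d_j$ keeps the terms with $s_j\ne0$. Hence $\Var[A]\le\Inf[A]=\sum_kkW_{=k}[A]$, which is Poincar\'e's inequality. Since $\|[A,\sigma_j^a]\|_2^2=4\sum_{s_j\notin\{0,a\}}|\widehat A_s|^2$,
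\begin{equation}\label{comm}
\|[A,\sigma_j^a]\|_2^2\le4\,\Inf_j[A]\le\|[A,\sigma_j^1]\|_2^2+\|[A,\sigma_j^3]\|_2^2 .
\end{equation}
Write $E_j=E_{\{j\}}$. The map $d_j$ has norm at most $2$ on every $L^p$, and
$d_j(A^2)=d_j\big(A\,d_jA+(d_jA)E_jA\big)$. So for a self-adjoint contraction the three terms of $\Inf_j^\sharp[A]$ are at most $2$, $1$ and $4$ times $\Inf_j^1[A]$.

\subsection{The depolarizing semigroup}
Let $\mathcal L=\sum_jd_j$ and $P_t=e^{-t\mathcal L}$. These maps are unital and completely positive, and $P_t\sigma_s=e^{-t|s|}\sigma_s$. Hypercontractivity \cite{MO} states that $\|P_tX\|_2\le\|X\|_{1+e^{-2t}}$ for self-adjoint $X$. Splitting into real and imaginary parts and using H\"older's inequality, we get for all $X$
\begin{equation}\label{hyper}
\|P_tX\|_2\le2\|X\|_1^{\theta}\|X\|_2^{1-\theta},\qquad\theta=\tanh t .
\end{equation}
For self-adjoint $f$ write $d_jf=\sum_{a=1}^3\sigma_j^af_{j,a}$, where $f_{j,a}$ is self-adjoint and acts trivially on qubit $j$. The next lemma is a form of the gradient bound in \cite{RWZ,JLLZ2}.

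\begin{lem}\label{grad}
If $f=f^*$, $\|f\|\le1$ and $t>0$, then $\sum_{j,a}(P_tf)_{j,a}^2\le1/t$.
\end{lem}
\begin{proof}
For self-adjoint $g$, expanding $g=E_jg+d_jg$ gives
\[
g\,\mathcal Lg+(\mathcal Lg)g-\mathcal L(g^2)=\sum_j\big((d_jg)^2+E_j((d_jg)^2)\big)\ge\sum_{j,a}g_{j,a}^2 .
\]
Take $g=P_{t-s}f$, so that $P_s(g_{j,a})=e^s(P_tf)_{j,a}$. By the Kadison--Schwarz inequality,
\[
\frac d{ds}P_s\big((P_{t-s}f)^2\big)\ge\sum_{j,a}P_s(g_{j,a}^2)\ge\sum_{j,a}(P_tf)_{j,a}^2 .
\]
Integrate over $[0,t]$ and use $P_t(f^2)\le1$.
\end{proof}

\section{Proof of Theorem \ref{main1}}
In this section $A$ is a self-adjoint contraction, $V=[n]\setminus J$, $f=E_JA$ and $I=\sum_{j\in V}\Inf_j[A]$. Note that $\Inf[f]\le I$. Every operator has an expansion $B=\sum_vB_v\otimes\sigma_v$, with $v\in\{0,1,2,3\}^V$ and $B_v\in M_2(\C)^{\otimes J}$. We call $|v|$ the \emph{$V$-degree} of the corresponding term.

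\subsection{A key lemma}
For $\alpha=(j,a)\in V\times\{1,2,3\}$, let $(a,b,c)$ be the cyclic permutation of $(1,2,3)$ that starts with $a$. For $t>0$ put
\[
H_\alpha=\sigma_j^b\,(P_tf)_{j,a}=P_t(\sigma_j^bf_{j,a}).
\]
These operators are self-adjoint and act only on $V$. By Lemma \ref{grad} and Parseval's identity,
\begin{equation}\label{H}
\sum_\alpha H_\alpha^2\le\frac1t,\qquad\sum_\alpha W_{=k}[H_\alpha]=ke^{-2tk}W_{=k}[f].
\end{equation}

\begin{lem}\label{key}
Let $K\ge200$ and suppose that $\Inf_j[A]\le e^{-K}$ for all $j\in V$. Then for $0<t\le1$,
\[
\sum_\alpha\|[H_\alpha,A]\|_2^2\lesssim\frac{I}{(Kt)^4}.
\]
\end{lem}

We first estimate commutators of operators of low degree. For scalar coefficients, a bound of the same kind is obtained from hypercontractivity in \cite[Section 3]{JLLZ2}. The counting argument below does not depend on the size of the coefficient algebra.

\begin{lem}\label{count}
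Let $k,D\ge1$ be integers. Suppose that $h$ acts only on $V$ and has degree at most $k$, that $B$ has $V$-degree at most $D$, and that $\Inf_j[B]\le\delta$ for all $j\in V$. Then
\[
\|[h,B]\|_2\le2\sqrt{k\delta}\,\exp\big(17(k^7D)^{1/8}\big)\|h\|_2 .
\]
\end{lem}
\begin{proof}
Put $m=\min(k,D)$, $M=\max(k,D)$ and $N=\sum_{r\le m}\binom{k+D}r3^r$. Then $N\le(6eM/m)^m$, so
\[
\log N\le3m+8m(M/m)^{1/8}\le11m^{7/8}M^{1/8}\le11(k^7D)^{1/8}.
\]
Given $u,v$ with $|u|\le k$ and $|v|\le D$, let $z$ be their restriction to the sites where $u_j=v_j\ne0$. Write $u=u'+z$ and $v=v'+z$, where $+$ joins indices with disjoint supports. Then $|z|\le m$ and $[\sigma_u,\sigma_v]=[\sigma_{u'},\sigma_{v'}]$. This vanishes if $u'$ and $v'$ have disjoint supports. Otherwise it is a multiple, of modulus at most $2$, of some $\sigma_w$ with $\supp w=\supp u'\cup\supp v'$. Thus
\[
[h,B]=\sum_{u',v'}C_{u',v'}\otimes[\sigma_{u'},\sigma_{v'}],\qquad C_{u',v'}=\sum_{|z|\le m}\widehat h_{u'+z}B_{v'+z},
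\]
where the supports of $u'$ and $v'$ intersect.

For a given $w$, each of $u',v'$ determines the other and is supported in $\supp w$, a set of size at most $k+D$. Since $|u'|\le k$ and $|v'|\le D$, at most $N$ pairs give the same $w$. Two applications of the Cauchy--Schwarz inequality yield
\[
\|[h,B]\|_2^2\le4N\sum_{u',v'}\ \sum_{|z|,|z'|\le m}|\widehat h_{u'+z}|^2\,\|B_{v'+z'}\|_2^2 .
\]
A given pair $(u,v)$ occurs as $(u'+z,v'+z')$ at most $N^2$ times, and only if its supports intersect. For fixed $u$, the sum of $\|B_v\|_2^2$ over such $v$ is at most $k\delta$. Hence $\|[h,B]\|_2^2\le4N^3k\delta\|h\|_2^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Put $X_\alpha=[H_\alpha,A]$ and $x^2=\sum_\alpha\|X_\alpha\|_2^2$. We have $X_\alpha^*=-X_\alpha$, so \eqref{H} and the triangle inequality for columns give
\[
\Big\|\sum_\alpha X_\alpha X_\alpha^*\Big\|^{1/2}=\Big\|\sum_\alpha X_\alpha^*X_\alpha\Big\|^{1/2}\le2t^{-1/2}.
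\]
Consequently, for arbitrary operators $H'_\alpha$ and $A'$,
\begin{equation}\label{tail}
\Big|\sum_\alpha\tau\big(X_\alpha^*[H'_\alpha,A']\big)\Big|\le4t^{-1/2}\|A'\|_2\Big(\sum_\alpha\|H_\alpha'\|_2^2\Big)^{1/2}.
\end{equation}

For $l\ge0$ let $A_l$ be the part of $A$ with $V$-degree in $[2^l,2^{l+1})$. Then $\sum_l2^l\|A_l\|_2^2\le I$. Put $R=K/100$ and $k_l=\lfloor(R^8/2^{l+1})^{1/7}\rfloor$, and split $H_\alpha$ at degree $k_l$. The part of $A$ of $V$-degree zero commutes with $H_\alpha$, so
\[
X_\alpha=G_\alpha+\sum_l[H_\alpha^{>k_l},A_l],\qquad G_\alpha=\sum_l[H_\alpha^{\le k_l},A_l].
\]
Only the $l$ with $k_l\ge1$ contribute to $G_\alpha$, and there are at most $8\log_2R$ of them. As $k_l\le R^2$, Lemma \ref{count} gives
\[
\|G_\alpha\|_2\le16R\log_2R\cdot e^{17R-K/2}\|H_\alpha\|_2\lesssim K^{-2}\|H_\alpha\|_2 .
\]
Hence $\sum_\alpha\|G_\alpha\|_2^2\lesssim K^{-4}I$.

Next put $y_l^2=\sum_\alpha\|H_\alpha^{>k_l}\|_2^2$. The inequality $k>k_l$ means $2^{-l}<2k^7/R^8$, and these numbers $2^{-l}$ add up to at most $4k^7/R^8$. By \eqref{H} and $k^7e^{-2tk}\lesssim t^{-7}$,
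\[
\sum_l2^{-l}y_l^2\le\frac4{R^8}\sum_kk^8e^{-2tk}W_{=k}[f]\lesssim\frac I{K^8t^7}.
\]
Therefore $\sum_l\|A_l\|_2\,y_l\lesssim IK^{-4}t^{-7/2}$. Pairing the decomposition of $X_\alpha$ with $X_\alpha$ and using \eqref{tail}, we obtain
\[
x^2\lesssim xK^{-2}\sqrt I+I(Kt)^{-4}.
\]
Since $t\le1$, the lemma follows.
\end{proof}

\subsection{From commutators to variance}
If $A^2=1$, then $A$ anticommutes with $[A,\sigma]$. The next lemma expresses this as a trace identity, with an error term for general contractions.

\begin{lem}\label{ident}
Let $\sigma=\sigma_j^c$ and $Y=[A,\sigma]$. There is an operator $Q$ with $\|Q\|_1\le10\,\Inf_j^\sharp[A]$ and $\|Q\|_2\le8\|d_jA\|_2$ such that, for every $H$,
\[
2\tau(HY)=\tau\big([H,A]AY\big)+\tau(HQ).
\]
\end{lem}
\begin{proof}
Take
\[
Q=2(1-A^2)Y+A[A^2,\sigma]=2Y-A^2Y+AYA .
\]
The identity holds because $\tau([H,A]AY)=\tau(H(A^2Y-AYA))$. Also $\|Q\|_2\le4\|Y\|_2\le8\|d_jA\|_2$. For the $L^1$-bound, use $\|[A^2,\sigma]\|_1\le2\|d_j(A^2)\|_1$, $\|d_jA\|\le2$ and
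\[
(1-A^2)Y=[(1-A^2)d_jA,\sigma]+[A^2,\sigma]\,d_jA .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Write $b_j=\Inf_j^\sharp[A]$, $\Sigma=\sum_{j\in V}b_j\ge I$ and $\max_{j\in V}b_j=e^{-K}$. If $\Sigma=0$ or $K<200$, Poincar\'e's inequality suffices. Otherwise set
\[
\psi(t)=\sum_kke^{-tk}W_{=k}[f]=\tau(A\,\mathcal LP_tf)=\sum_{(j,a)}\tau\big(\sigma_j^a(P_tf)_{j,a}A\big),
\]
so that $\Var[f]=\int_0^\infty\psi(t)\,dt$.

Let $0<t\le1$. For each $\alpha$ let $Y_\alpha=[A,\sigma_j^c]$, and let $Q_\alpha$ be given by Lemma \ref{ident}. We have $[H_\alpha,\sigma_j^c]=2i\sigma_j^a(P_tf)_{j,a}$ and $\tau([H_\alpha,\sigma_j^c]A)=-\tau(H_\alpha Y_\alpha)$. Hence
\[
4\psi(t)\le\sum_\alpha\|[H_\alpha,A]\|_2\|Y_\alpha\|_2+\sum_\alpha|\tau(H_\alpha Q_\alpha)|.
\]
By \eqref{comm} and Lemma \ref{key}, the first sum is $\lesssim I(Kt)^{-2}$. For the second, \eqref{hyper} with $\theta=\tanh t\ge t/2$ gives
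\[
|\tau(H_\alpha Q_\alpha)|\le\|f_{j,a}\|_2\|P_tQ_\alpha\|_2\lesssim b_j^{1/2}\,b_j^{\theta}\,b_j^{(1-\theta)/2}\le b_je^{-Kt/4}.
\]
Thus $\psi(t)\lesssim\Sigma(Kt)^{-2}$ on $(0,1]$. Moreover $\psi\le\Sigma$ everywhere, and $\psi(t)\le e^{1-t}\psi(1)$ for $t\ge1$. Integrating over $[0,1/K]$, $[1/K,1]$ and $[1,\infty)$ gives $\Var[f]\lesssim\Sigma/K$.
\end{proof}

\section{Proof of Theorems \ref{main2} and \ref{main3}}
\subsection{Tails of Rademacher sums}
The construction requires thresholds whose probability changes by a bounded factor under a unit shift.

\begin{lem}\label{rad}
Let $G_1,\dots,G_w$ be independent real linear combinations of independent uniform signs, each of variance at least $1$. Put $S=\sum_rG_r$ and $F(t)=\Pr[S\ge t]$. Then $F(t)\le e^{-w/250}+22F(t+1)$ for all $t\in\R$.
\end{lem}
\begin{proof}
We have $\mathbb EG_r^4\le3(\mathbb EG_r^2)^2$. The Paley--Zygmund inequality and symmetry give $\Pr[G_r\le-1/2]\ge3/32$. Let $\nu$ be the number of $r$ with $G_r\le-1/2$. By Hoeffding's inequality, $\Pr[\nu<3w/64]\le e^{-w/250}$. Changing the sign of one $G_r$ preserves the joint law, so $\Pr[S\ge t,\,G_r\le-1/2]\le F(t+1)$. Summing over $r$ gives $\Pr[S\ge t,\,\nu\ge3w/64]\le\frac{64}3F(t+1)$.
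\end{proof}

\subsection{A smooth decision list}
As in the tribes function, and in the classical converse \cite{KLSSS}, we use independent rare events on disjoint groups of variables. Here the events control partial swaps.

\begin{proof}[Proof of Theorem \ref{main2}]
Part (i) follows from Theorem \ref{main1}, because
\[
\Var[A]=\|A-E_JA\|_2^2+\Var[E_JA]\le\sum_{j\in J}\Inf_j[A]+\Var[E_JA].
\]
For (ii), observe that $\Phi(a/\lambda)\ge\Phi(a)/(\lambda\log(e\lambda))$ for $\lambda\ge1$. It is therefore enough to assume $\Phi(a)\ge502$ and to construct a balanced $A$ with $\Inf_j[A]\lesssim a_j$.

\emph{Groups.} Arrange that $a_1\ge\dots\ge a_n$. Let $N$ be the least index with $a_1+\dots+a_N\ge1$, and put $\delta=a_N$. The choice $J=[N-1]$ in the definition of $\Phi$ shows that
\[
\sum_{i>N}a_i\ge500\log(e/\delta)\ge2w,\qquad w=\lceil250\log(2/\delta)\rceil .
\]
We have $a_i\le a_k$ for $k<N<i$, and $\sum_{k<N}a_k<1$. So we can greedily choose disjoint sets $\Gamma_{k,r}\subset\{N+1,\dots,n\}$, for $k<N$ and $r\le w$, with $a_k\le\sum_{i\in\Gamma_{k,r}}a_i\le2a_k$. For uniform $x\in\{-1,1\}^{\{N+1,\dots,n\}}$ define
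\[
S_k(x)=\sum_{r\le w}\sum_{i\in\Gamma_{k,r}}\sqrt{a_i/a_k}\;x_i,\qquad q_k=\frac{a_k}{a_k+\dots+a_N}.
\]
Note that $q_k\ge\delta/2\ge e^{-w/250}$. Let $T_k$ be the largest number with $\Pr[S_k\ge T_k]\ge q_k$. Then $\Pr[S_k\ge T_k+1]<q_k$, and four applications of Lemma \ref{rad} give
\begin{equation}\label{reg}
\Pr[S_k\ge T_k-3]\lesssim q_k .
\end{equation}
Put $\theta_k=\min\{1,(S_k-T_k+1)_+\}$. For $k\le N$ let $\Omega_k$ be the event that $\theta_l<1$ for all $l<k$. By independence,
\begin{equation}\label{reach}
\Pr[\Omega_k]\le\prod_{l<k}(1-q_l)=\frac{a_k+\dots+a_N}{a_1+\dots+a_N}\le a_k+\dots+a_N .
\end{equation}

\emph{The function.} Let $F_k$ be the swap of qubits $k$ and $N$, and put $U_k=\exp(i\pi\theta_k(1-F_k)/2)$. Thus $U_k=1$ if $\theta_k=0$, $U_k=F_k$ if $\theta_k=1$, and $U_k$ is $\pi$-Lipschitz in $\theta_k$ for the operator norm. Define
\[
B_0=\sigma_N^3,\qquad B_k=U_kB_{k-1}U_k^*,\qquad A=\sum_xB_{N-1}(x)\otimes|x\rangle\langle x| ,
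\]
where $|x\rangle$ runs over the computational basis of the last $n-N$ qubits. Then $A$ is a balanced quantum Boolean function. The operator $B_{k-1}$ acts only on the qubits $1,\dots,k-1,N$. If $\theta_k=1$, then $B_k$ acts only on $1,\dots,k$, and hence $B_{N-1}=B_k$.

\emph{Influences.} The operator $B_{N-1}(x)$ acts trivially on qubit $N$ outside $\Omega_N$, so $\Inf_N[A]\le a_N$ by \eqref{reach}. It acts trivially on qubit $k<N$ unless $\Omega_k$ occurs and $\theta_k>0$. These two events are independent, so \eqref{reg} and \eqref{reach} give $\Inf_k[A]\lesssim a_k$.

Now let $i\in\Gamma_{k,r}$, and let $x'$ be $x$ with its $i$-th sign changed. The difference $B_{N-1}(x)-B_{N-1}(x')$ has norm at most $4\pi\sqrt{a_i/a_k}$. It vanishes unless $\Omega_k$ occurs and $S_k(x)\ge T_k-3$. Therefore
\[
\Inf_i[A]=\tfrac14\,\mathbb E\|B_{N-1}(x)-B_{N-1}(x')\|_2^2\lesssim\frac{a_i}{a_k}\,q_k\Pr[\Omega_k]\le a_i .
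\]
All remaining qubits have influence zero.
\end{proof}

\subsection{The constant in Talagrand's inequality}
\begin{proof}[Proof of Theorem \ref{main3}]
For the upper bound let $A$ be Boolean, and put $v=\Var[A]>0$, $a_j=\Inf_j[A]\le v$ and $T=\sum_ja_j/\log(e/a_j)$. The indices with $a_j<v/(2n)$ contribute at most $v/2\le\Inf[A]/2$ to the total influence. Hence
\[
\Inf[A]\le2T\log(2en/v).
\]
If $v\le1/n$, Theorem \ref{main2}(i) with $J=\emptyset$ gives $v\lesssim\Inf[A]/\log(e/v)\lesssim T$. If $v>1/n$, take $K=\sqrt{\log n}$ and $J=\{j:a_j>e^{-K}\}$. Then
\[
v\lesssim(1+K)T+\frac{T\log(2en^2)}K\lesssim T\sqrt{\log n}.
\]

For the lower bound we may assume that $n$ is large, since $A=\sigma_1^3$ shows $\kappa_n\ge1$. Let $N=\lfloor e^{\sqrt{\log n}}\rfloor$ and
\[
a_j=\frac{C_0}N\quad(j\le N),\qquad a_j=\frac{C_0\log(eN)}{n-N}\quad(j>N).
\]
If $J\supset[N]$, then $\sum_{j\in J}a_j\ge C_0$. Otherwise $\max_{j\notin J}a_j\ge1/N$, and the expression defining $\Phi$ is at least $\sum_ja_j/\log(eN)\ge C_0$. So Theorem \ref{main2}(ii) provides a Boolean $A$ with $\Var[A]=1$ and
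\[
\sum_j\frac{\Inf_j[A]}{\log(e/\Inf_j[A])}\le\sum_j\frac{a_j}{\log(e/a_j)}\lesssim\frac1{\log N}+\frac{\log N}{\log n}\lesssim\frac1{\sqrt{\log n}} .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main4}}
\subsection{Juntas and high order influences}
In the first two examples the qubits are numbered $0,1,\dots,n$.

\begin{proof}[Proof of (i)]
Let $G=n^{-1/2}\sum_{j=1}^n\sigma_j^3$ and $A=\sigma^3\otimes\cos G+\sigma^1\otimes\sin G$. Clearly $A$ is Boolean. Put $p=\sin^2(n^{-1/2})\le1/n$. Expanding $e^{iG}$ as a product shows that all Fourier supports of $A$ have the form $\{0\}\cup S$, and that this support has weight $p^{|S|}(1-p)^{n-|S|}$. Hence $\Inf[A]=1+np\le2$ and $W_{\ge k+1}[A]\le\binom nkp^k\le1/k!$. If $B$ acts on at most $n/2$ qubits, then
\[
\|A-B\|_2^2\ge1-(1-p)^{n/2}=1-\cos^n(n^{-1/2})\ge1-e^{-1/2}>\tfrac13 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
With $S,T\subset[n]$, put
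\[
h_1=\sum_{|S|=3}\prod_{j\in S}\sigma_j^1,\qquad h_2=\sum_{|T|=k-2}\prod_{j\in T}\sigma_j^2,\qquad M=\theta\,\sigma^1\otimes h_1+\theta^2\sigma^2\otimes h_2 .
\]
Since $M$ anticommutes with $\sigma_0^3$, the operator $A=M+\sigma_0^3(1-M^2)^{1/2}$ is Boolean for small $\theta>0$. For fixed $n$ and $\theta\to0$,
\[
A=\sigma_0^3+M-\frac{\theta^2}2\,\sigma^3\otimes h_1^2-\frac{i\theta^3}2\,1\otimes[h_1,h_2]+O(\theta^4).
\]
The first three terms have degree at most $\max(k-1,7)<k$. The commutator $[h_1,h_2]$ has degree at most $k$. Its part of degree $k$ comes from the pairs with $|S\cap T|=1$, and distinct pairs give distinct Pauli strings. This part is thus nonzero, and it is invariant under permutations of $[n]$. It follows that
\[
\lim_{\theta\to0}\frac{\max_{|J|=k}\Inf_J[A]}{W_{\ge k}[A]}=\binom nk^{-1}.\qedhere
\]
\end{proof}

\subsection{Noise stability}
We start from the classical function that tests whether the Hamming weight is within $\sqrt n$ of $n/2$. It has two boundaries, and we soften both by coupling them to each other through an auxiliary register. Throughout, $\sgn0=1$.

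\begin{lem}\label{sign}
Let $D,D'$ be self-adjoint elements of a von Neumann algebra with a normal tracial state $\tau$, and suppose that $\|D-D'\|\le\varepsilon$. Then
\[
\|\sgn D-\sgn D'\|_2^2\le4\,\tau\big(\min\{1,\varepsilon^2D^{-2}\}\big).
\]
\end{lem}
\begin{proof}
Let $\mu$ be the probability measure on $\R^2$ with $\mu(E\times F)=\tau(1_E(D)1_F(D'))$. The left side equals $4\mu\{\sgn s\ne\sgn s'\}$, and on this set $|s-s'|\ge|s|$. With $\phi(s)=s^{-1}1_{|s|>\varepsilon}$, the measure of the set is at most
\[
\mu\{|s|\le\varepsilon\}+\|\phi(D)(D-D')\|_2^2\le\tau(1_{|D|\le\varepsilon})+\varepsilon^2\tau(\phi(D)^2).\qedhere
\]
\end{proof}

We use the following standard facts about a finite free family $(c_S)$ of circular elements of variance one; see \cite{NS,MS}.
\begin{itemize}
\item[(a)] The $*$-moments are sums over noncrossing pairings that match each $c_S$ with a $c_S^*$.
\item[(b)] For matrices $b_S$,
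$\|\sum c_S\otimes b_S\|\le\|\sum b_S^*b_S\|^{1/2}+\|\sum b_Sb_S^*\|^{1/2}$.
This is immediate from writing $c_S$ as a creation operator plus an annihilation operator on the full Fock space.
\item[(c)] The family is the limit in $*$-distribution of uniformly bounded families in $M_2(\C)^{\otimes r}$ as $r\to\infty$ (Voiculescu's theorem for Gaussian matrices).
\item[(d)] The free Poisson law of rate $\gamma>0$ has moments $\sum_{\pi\in NC(m)}\gamma^{|\pi|}$. It has an atom of mass $(1-\gamma)_+$ at $0$, and density
$\frac1{2\pi u}\sqrt{(4u-(u+1-\gamma)^2)_+}\le\frac1{\pi\sqrt u}$ for $u>0$.
\end{itemize}

Let $n$ be large and even. Put $L=\lfloor\sqrt n\rfloor$ and $\ell=n^{1/4}$. On $n$ qubits define
\[
x=\sum_{i=1}^n|1\rangle\langle1|_i-\frac n2,\qquad\lambda(x)=\frac{L-|x|}\ell,\qquad g=\sgn\lambda(x).
\]
We call the eigenspace $\{x=m\}$ \emph{level $m$}. Each level has normalized dimension at most $n^{-1/2}$.

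\begin{lem}\label{core}
There are $r$ and a quantum Boolean function $B\in M_2(\C)^{\otimes r}\otimes M_2(\C)^{\otimes n}$ such that $\|B-1\otimes g\|_2^2\lesssim n^{-1/4}$ and $\Inf_i[B]\lesssim n^{-3/4}\log n$ for each of the last $n$ qubits.
\end{lem}
\begin{proof}
Put $d=2L$. For $S\subset[n]$ with $|S|=d$, let $e_S=\binom{n/2}d^{-1/2}\prod_{i\in S}|1\rangle\langle0|_i$. This operator raises the level by $d$. With $\beta(m)=\binom{n/2+m}d/\binom{n/2}d$,
\begin{equation}\label{cov}
\sum_Se_S^*e_S=\beta(-x),\qquad\sum_Se_Se_S^*=\beta(x).
\end{equation}
For $|m|\le5L$ we have $\beta(m+1)/\beta(m)=1+O(1/L)$, and hence $\beta(m)\approx1$. On these levels, the sums in \eqref{cov} restricted to $S\ni i$ are $O(d/n)=O(\ell^{-2})$. Let $\chi(m)=(1-|m+L|/L)_+$ and
\[
\Xi=\sum_Sc_S\otimes e_S\chi(x),\qquad D=\lambda(x)+\Xi+\Xi^*.
\]
By (b), $\|\Xi\|\lesssim1$. Lemma \ref{sign} therefore gives
\begin{equation}\label{close}
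\|g-\sgn D\|_2^2\lesssim\tau\big(\min\{1,\lambda(x)^{-2}\}\big)\lesssim\ell\,n^{-1/2}=n^{-1/4}.
\end{equation}

\emph{Changing one qubit.} Let $\sigma$ be $\sigma_i^1$ or $\sigma_i^3$. Then $\sigma x\sigma$ is diagonal and differs from $x$ by at most $1$, so $\|\lambda(x)-\sigma\lambda(x)\sigma\|\le1/\ell$. By (b), the terms of $\Xi$ with $S\ni i$ have a sum of norm $O(1/\ell)$. The remaining terms contribute
\[
\sum_{S\not\ni i}c_S\otimes e_S\big(\chi(x)-\chi(\sigma x\sigma)\big)
\]
to $\Xi-\sigma\Xi\sigma$. The last factor is diagonal and bounded in absolute value by $L^{-1}1_{|x|\le2L}$. By (b) and \eqref{cov}, this sum has norm $O(1/L)$. Thus $\|D-\sigma D\sigma\|\lesssim1/\ell$, and Lemma \ref{sign} gives
\begin{equation}\label{flip}
\|[\sgn D,\sigma]\|_2^2\lesssim\tau\big(\min\{1,(\ell D)^{-2}\}\big).
\end{equation}

\emph{The spectrum near zero.} For an integer $y$ with $|y|<L$, the sum of the levels $y-L$ and $y+L$ is invariant under $D$. On these levels $\lambda$ equals $y/\ell$ and $-y/\ell$ respectively, and $\Xi$ maps the first to the second. Hence on this block
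\[
D^2=y^2/\ell^2+\Xi^*\Xi+\Xi\Xi^*.
\]
On all other levels $D=\lambda(x)$. In particular $|\ell D|\ge L/2$ outside the blocks with $|y|\le L/2$.

Fix $|y|\le L/2$ and put $r_\pm=\chi(y-L)^2\beta(L\pm y)$. Then $r_\pm\approx1$ and $r_-/r_+=1+O(|y|/L)$. By \eqref{cov}, the operators $b_S=e_S\chi(x)$ satisfy $\sum b_S^*b_S=r_-$ on level $y-L$ and $\sum b_Sb_S^*=r_+$ on level $y+L$. Both are scalars, so each pairing in (a) can be evaluated by repeatedly removing adjacent pairs. A pair that begins with $\Xi^*$ contributes $r_-$, and one that begins with $\Xi$ contributes $r_+$. Under the usual bijection between these pairings and $NC(m)$, the $m$-th moment of $\Xi^*\Xi$ on level $y-L$ is
\[
\sum_{\pi\in NC(m)}r_-^{|\pi|}r_+^{m-|\pi|}.
\]
So $\Xi^*\Xi/r_+$ is free Poisson of rate $r_-/r_+$ there. The same holds for $\Xi\Xi^*$ on level $y+L$, with $r_+$ and $r_-$ exchanged.

By (d), the law of $(\Xi^*\Xi+\Xi\Xi^*)^{1/2}$ on the block consists of an atom of mass $O(|y|/L)$ at $0$ and a density bounded by an absolute constant. In particular $D$ has trivial kernel. For $y\ne0$, the average of $(\ell D)^{-2}$ on the block is
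\[
\lesssim\frac{|y|}{L}\cdot\frac1{y^2}+\int_0^\infty\frac{ds}{y^2+\ell^2s^2}\lesssim\frac1{\ell|y|}.
\]
For $y=0$, the average of $\min\{1,(\ell D)^{-2}\}$ is $O(1/\ell)$. Summing over the blocks, we bound \eqref{flip} by a constant times
\[
n^{-1/2}\ell^{-1}\log n+L^{-2}\lesssim n^{-3/4}\log n .
\]

\emph{Passage to matrices.} Replace $(c_S)$ by the matrices in (c), and call the resulting operator $D_r$. Since $D$ has trivial kernel, $\sgn$ can be approximated by a polynomial in $L^2$ of the spectral law of $D$ and, simultaneously, of $D_r$ for all large $r$. Hence the left sides of \eqref{close} and \eqref{flip} are the limits of the corresponding quantities for $D_r$. By \eqref{comm}, $B=\sgn D_r$ has the required properties for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}(iii)]
It remains to make the influences of the $r$ auxiliary qubits small. Take $N$ registers of $r$ qubits, and let $B$ act on the first register and the $n$ main qubits. Divide $\R$ into $N$ intervals of equal standard Gaussian measure. The unitary group of the registers is connected. So there is a Lipschitz path $U(y)$, $y\in\R$, in this group that equals the swap of registers $1$ and $l$ on the $l$-th interval, except on small intervals around the endpoints whose total Gaussian measure is at most $1/N$. Add $m$ new qubits, let $G$ be $m^{-1/2}$ times the sum of their operators $\sigma^3$, and put
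\[
A=U(G)\,B\,U(G)^*.
\]
This is a quantum Boolean function. As $U(G)$ acts trivially on the main qubits, their influences are unchanged and $\|A-g\|_2=\|B-g\|_2$.

By the central limit theorem, each register qubit has influence at most $3/N$ when $m$ is large. Each new qubit has influence at most $C(U)/m$. Choosing first $N$ and then $m$ large, we make the sum of $\Inf_j[A]^{4/3}$ over all these qubits at most $1/n$. For $p>4/3$ we conclude that
\[
\sum_j\Inf_j[A]^p\le\frac1n+n\,(Cn^{-3/4}\log n)^p\longrightarrow0\qquad(n\to\infty).
\]
Finally, let $\xi=2x/\sqrt n$. The operator $\xi^2-1$ is homogeneous of degree $2$ and has $L^2$-norm at most $\sqrt2$. Since $\|A-g\|_2\to0$, the central limit theorem gives, for a standard Gaussian $Z$,
\[
\tau\big(A(\xi^2-1)\big)\longrightarrow-2\,\mathbb E\big[(Z^2-1)1_{|Z|>2}\big]<0 .
\]
Thus $S_\rho[A]\ge\rho^2W_{=2}[A]$ stays bounded away from zero.
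\end{proof}

\section{Summary and discussion}
\subsection{Small variance}
Theorem \ref{main1} and Theorem \ref{main2}(i) hold for every variance, and Theorem \ref{main3} is sharp over all quantum Boolean functions. Our converse, however, concerns balanced functions. When $v=\Var[A]$ is small, the logarithmic Sobolev inequality imposes the further condition $\Inf[A]\gtrsim v\log(e/v)$. We do not know whether the term $\sum_{j\in J}a_j$ in Theorem \ref{main2}(i) can be divided by $\log(e/v)$.

\subsection{Noise sensitivity and high order influences}
The condition $\sum_j\Inf_j[A]^p\to0$ implies noise sensitivity for $p=1$, by Poincar\'e's inequality. It does not for $p>4/3$, by Theorem \ref{main4}. We have not determined the critical exponent. Likewise, the $L^2$-KKL theorem of order $k$ holds for $k=1$ by \cite{JLLZ2} and fails for $k\ge8$, and the orders $2\le k\le7$ are not settled here.

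\end{document}
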